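\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ME}{\mathit{ME}}
\newcommand{\MCE}{\mathit{MCE}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}

\title{On the near maxima of spherical spin glasses:\\ a proof by Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auffinger and Chen proved that, in the spherical mixed even $p$-spin model, each point in the support of the zero temperature Parisi measure is approximately the overlap of two near maxima, and that an external field rules out all overlaps below this support. We give a short proof of both statements, with their exponential probability bounds. The first follows by comparing two small perturbations of the Hamiltonian on the set of near maxima. The second follows from a comparison with a finite branching random walk. The only input from spin glass theory is the formula for the maximum energy that defines the Parisi measure.
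\end{abstract}

\section{Introduction and main results}

This note is about the highest points of a random smooth function on a sphere of large dimension. Which distances occur between two such points, and which are forbidden? For the Hamiltonians of spherical spin glasses, Auffinger and Chen \cite{AC} related these questions to the Parisi measure at zero temperature. Our purpose is to prove their main result, \cite[Theorems 1 and 2]{AC}, by elementary means.

We begin with the model. Let $S_N=\{\sigma\in\mathbb R^N:|\sigma|^2=N\}$, and let $R(\sigma,\tau)=\sigma\cdot\tau/N$ be the overlap of $\sigma,\tau\in S_N$. Fix $h\geq0$ and a nonzero mixture
$$
\xi(s)=\sum_{p\in2\mathbb N}c_ps^p,\qquad c_p\geq0,\qquad \sum_{p\in2\mathbb N}2^pc_p<\infty .
$$
We do not need the normalization $\xi(1)=1$. The Hamiltonian is
$$
H_N(\sigma)=X_N(\sigma)+h\sum_{i=1}^N\sigma_i,
$$
where $X_N$ is the continuous centered Gaussian process on $S_N$ with $\e X_N(\sigma)X_N(\tau)=N\xi(R(\sigma,\tau))$.

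Let $\mathcal K$ consist of the finite measures $\nu(ds)=1_{[0,1)}(s)\gamma(s)ds+\Delta\delta_1(ds)$ with $\Delta>0$ and with $\gamma$ nonnegative, nondecreasing and right-continuous. The Crisanti-Sommers formula at zero temperature, due to Chen-Sen \cite[Theorem 1]{CS} and Jagannath-Tobasco \cite{JT}, says that for every $\xi$ and $h$ as above,
\begin{equation}\label{CS}
\ME:=\lim_{N\to\infty}\frac1N\e\max_{S_N}H_N=\min_{\nu\in\mathcal K}\mathcal Q(\nu),
\end{equation}
where
$$
\mathcal Q(\nu)=\frac12\Bigl(\int_0^1(\xi'(s)+h^2)\nu(ds)+\int_0^1\frac{ds}{\nu([s,1])}\Bigr),
$$
and that the minimum is attained at exactly one measure
$$
\nu_P(ds)=1_{[0,1)}(s)\gamma_P(s)ds+\Delta_P\delta_1(ds).
$$
The Parisi measure at zero temperature is the measure $\rho_P$ on $[0,1)$ with $\rho_P([0,s])=\gamma_P(s)$. Put
$$
\Gamma=(\supp\rho_P)\cup\{1\},\qquad s_P=\min\Gamma .
$$

\subsection{Overlaps and the Parisi measure}

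For $\eta>0$ and a Borel set $A$, define
\begin{align*}
\mathcal L(\eta)&=\bigl\{\sigma\in S_N:H_N(\sigma)>N(\ME-\eta)\bigr\},\\
\p_N(\eta,A)&=\p\bigl(R(\sigma,\tau)\in A\mbox{ for some }\sigma,\tau\in\mathcal L(\eta)\bigr).
\end{align*}
The two theorems of Auffinger and Chen are as follows. Without external field, all points of $\Gamma$ and $-\Gamma$ are seen as overlaps of near maxima.

\begin{theorem}\label{thm1}
Suppose that $h=0$ and $|u|\in\Gamma$. Given $\varepsilon,\eta>0$, one can find $K>0$ such that
$$
\p_N\bigl(\eta,(u-\varepsilon,u+\varepsilon)\bigr)\geq1-Ke^{-N/K},\qquad N\geq1 .
$$
\end{theorem}

An external field keeps the points of $\Gamma$ and removes everything to the left of $\Gamma$.

\begin{theorem}\label{thm2}
Suppose that $h\neq0$. Then $s_P>0$ and the following hold.
\begin{itemize}
\item[$(i)$] Given $u\in\Gamma$ and $\varepsilon,\eta>0$, one can find $K>0$ such that
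$$
\p_N\bigl(\eta,(u-\varepsilon,u+\varepsilon)\bigr)\geq1-Ke^{-N/K},\qquad N\geq1 .
$$
\item[$(ii)$] Given $\varepsilon>0$, one can find $\eta,K>0$ such that
$$
\p_N\bigl(\eta,[-1,s_P-\varepsilon]\bigr)\leq Ke^{-N/K},\qquad N\geq1 .
$$
\end{itemize}
\end{theorem}

\subsection{Ideas of the proof and earlier work}

Add to $H_N$ a small independent Hamiltonian with mixture $t\theta$. By \eqref{CS}, the maximum energy increases by $\frac t2\int\theta'd\nu_P+o(t)$. On the other hand, the new maximum is attained inside $\mathcal L(\eta)$. By the Sudakov-Fernique inequality, the increase is therefore monotone in the numbers $\theta(1)-\theta(r)$, where $r$ runs only over the overlaps that occur in $\mathcal L(\eta)$. If their absolute values avoided a neighborhood of a point of $\Gamma$, two suitable polynomials $\theta_1,\theta_2$ would be ranked in opposite orders by these two descriptions. This is the whole proof of Theorem \ref{thm1}; see Section \ref{sec3}.

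The proof in \cite{AC} starts instead from the limiting overlap distribution of generic models at positive temperature. It then passes to zero temperature, and removes genericity by a compactness argument for the minimizers. None of these steps appears here. Later, Subag \cite{Subag} showed that the points in the support of the Parisi measure at positive temperature are multi-samplable, and Huang-Sellke \cite{HS} constructed ultrametric trees of near maxima. These works give much more than a pair of points, and the second also reproves the lower bound in the Parisi formula. They are correspondingly longer: the construction in \cite{HS} combines Kac-Rice estimates, a truncated second moment method, an optimization algorithm and uniform concentration on bands.

The two ingredients of our argument have precedents, although we do not know of an earlier use of them together. Derivatives in the mixture were used to obtain moments of the overlap by Talagrand \cite{TalPM} and Panchenko \cite{Pan}, and their zero temperature form is recorded in \cite[Remark 2]{CS}. Testing a level set of a Gaussian field with an independent field appears in Chatterjee-Dembo-Ding \cite{CDD}.

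For Theorem \ref{thm2}$(ii)$ we keep the strategy of \cite{AC}, which is to bound the maximum energy of two configurations with a prescribed overlap, and we use their choice of parameters. The simplification is in the bound itself. In \cite{AC} it is deduced, through a limit in the temperature, from Talagrand's two-replica version \cite{Tal} of Guerra's bound \cite{Guerra}. In Section \ref{sec4} we prove it from scratch, by one Gaussian comparison and a union bound. The comparison is that of Guerra, in the form given by Aizenman-Sims-Starr \cite{ASS}. In place of the Ruelle cascades we use a finite unweighted tree, as in Derrida's generalized random energy model \cite{Derrida}; see Bolthausen-Kistler \cite{BK} for Parisi-type formulas on such trees. Free energies and Gibbs measures are not used anywhere.

\section{Gaussian inequalities and optimality of $\nu_P$}\label{sec2}

We say that a sequence of events holds \emph{with overwhelming probability} if, for some $K$, the $N$th event has probability at least $1-Ke^{-N/K}$ for all $N\geq1$. It suffices to check this for large $N$, since $K$ can be increased.

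We use three classical facts; see \cite[Chapters 1 and 2]{AT} and \cite[Chapter 5]{BLM}. In the first two, $U$ and $V$ are Gaussian processes with bounded continuous paths on a separable metric space.

\begin{itemize}
\item[(G1)] \emph{Sudakov-Fernique inequality.} If $\e U_a=\e V_a$ and $\mathrm{Var}(U_a-U_b)\leq\mathrm{Var}(V_a-V_b)$ for all $a,b$, then $\e\sup U\leq\e\sup V$.

\item[(G2)] \emph{Concentration.} If $\mathrm{Var}(U_a)\leq CN$ for all $a$, then $Z=\sup U$ satisfies $\e e^{\lambda(Z-\e Z)}\leq e^{CN\lambda^2/2}$ for all real $\lambda$. Thus, for fixed $\delta>0$, we have $|Z-\e Z|\leq\delta N$ with overwhelming probability. By Jensen's inequality, the same holds for any conditional expectation of $Z$.

\item[(G3)] \emph{Dudley's bound.} We have $\mathrm{Var}(H_N(\sigma)-H_N(\tau))\leq\xi'(1)|\sigma-\tau|^2$, and for $r\leq2$ the sphere is covered by at most $(4/r)^N$ balls of radius $r\sqrt N$. Hence, for $0<\delta\leq2$,
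$$
\e\max_{|\sigma-\tau|\leq\delta\sqrt N}\bigl(H_N(\sigma)-H_N(\tau)\bigr)\leq C(\xi,h)N\int_0^\delta\sqrt{\log(4/r)}\,dr .
$$
\end{itemize}

We also need the first order conditions for $\nu_P$. They are in \cite[Theorem 2]{CS} and take only a few lines to derive. Write $\phi_\nu(s)=\nu([s,1])$ and $\phi=\phi_{\nu_P}\geq\Delta_P>0$, and set
$$
g(s)=h^2+\xi'(s)-\int_0^s\frac{dr}{\phi(r)^2}.
$$
By Fubini's theorem,
\begin{equation}\label{Q}
2\mathcal Q(\nu)=\int g\,d\nu+\int_0^1\Bigl(\frac{\phi_\nu}{\phi^2}+\frac1{\phi_\nu}\Bigr)ds .
\end{equation}
The last integrand, as a function of $\phi_\nu$, is stationary at $\phi_\nu=\phi$. Differentiating $\mathcal Q$ at $t=0$ along $(1+t)\nu_P$, $|t|<1$, and along $\nu_P+t\nu$, $t\geq0$, we therefore get
\begin{equation}\label{opt}
\int g\,d\nu_P=0,\qquad \int g\,d\nu\geq0,\qquad\mbox{and so}\qquad \ME=\int_0^1\frac{ds}{\phi(s)} .
\end{equation}
The inequality holds for all $\nu\in\mathcal K$, and also for measures of the same form with $\Delta=0$.

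\section{Control of the perturbed maximum energy}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}

Both existence statements come from the next proposition, in which $h$ is arbitrary.

\begin{proposition}\label{prop1}
Let $u\in\Gamma$ and $\varepsilon,\eta>0$. With overwhelming probability, there are $\sigma,\tau\in\mathcal L(\eta)$ with $\bigl||R(\sigma,\tau)|-u\bigr|<\varepsilon$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
When $h=0$ the Hamiltonian is even, so $\mathcal L(\eta)=-\mathcal L(\eta)$. Apply Proposition \ref{prop1} to $|u|$, and replace $\tau$ by $-\tau$ if necessary.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

A \emph{polynomial mixture} is an even polynomial $\theta$ with nonnegative coefficients and $\theta(0)=0$. Let $\ME(\theta)$ be the limit \eqref{CS} for the mixture $\xi+\theta$ and the field $h$.

\begin{lemma}\label{lem1}
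For every polynomial mixture $\theta$, we have $\ME(t\theta)=\ME+\frac t2\int\theta'd\nu_P+o(t)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Replacing $\xi$ by $\xi+t\theta$ adds $t\int\theta'd\nu=t\int_0^1\theta''\phi_\nu\,ds$ to \eqref{Q}. For an upper bound on the minimum, take $\nu=\nu_P$. For a lower bound, use $\int g\,d\nu\geq0$ and $ax+1/x\geq2\sqrt a$. This gives
$$
\int_0^1\sqrt{\phi^{-2}+t\theta''}\,ds\leq\ME(t\theta)\leq\int_0^1\Bigl(\frac1\phi+\frac t2\theta''\phi\Bigr)ds ,
$$
and the two sides differ by $O(t^2)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop1}]
{\bf Step 1: Two mixtures.} The measure
$$
\mu(ds)=(1-s^2)\rho_P(ds)+2\Delta_P\delta_1(ds)
$$
has support $\Gamma$. It is finite because $\int(1-s)\rho_P(ds)=\int_0^1\gamma_P\,ds$. The even function $f(r)=(\varepsilon-||r|-u|)_+$ thus satisfies $\int f\,d\mu>0$. By the Weierstrass theorem, there is an even polynomial $w$ with
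$$
w\leq f\ \mbox{ on }[-1,1],\qquad \int w\,d\mu>0 .
$$
Let $P(r)=(1-r^2)w(r)$. Sorting its coefficients by sign, write $P=P(0)-\theta_1+\theta_2$ with polynomial mixtures $\theta_1,\theta_2$. Since $P(1)=0$,
\begin{equation}\label{P}
P(r)=\bigl(\theta_1(1)-\theta_1(r)\bigr)-\bigl(\theta_2(1)-\theta_2(r)\bigr),
\end{equation}
and Fubini's theorem gives
$$
\int(\theta_1'-\theta_2')\,d\nu_P=-\int P'd\nu_P=\int P\,d\rho_P-\Delta_PP'(1)=\int w\,d\mu>0 .
$$
By Lemma \ref{lem1}, $\ME(t\theta_1)>\ME(t\theta_2)$ for all small $t>0$.

\smallskip
{\bf Step 2: Restriction to the near maxima.} For $i=1,2$, let $Y_i$ be a centered Gaussian process on $S_N$ with covariance $N\theta_i(R(\sigma,\tau))$, independent of $H_N$. Write $\e_Y$ for expectation given $H_N$, and let $D=\max Y_1-\min Y_1$. By (G3) for $Y_1$ and by (G2), there is a constant $C$ with
$$
\e D1_{\{D>CN\}}=o(N).
$$
Fix $t>0$ so small that $C\sqrt t<\eta/2$ and $3\delta:=\ME(t\theta_1)-\ME(t\theta_2)>0$. By \eqref{CS} and (G2), with overwhelming probability $H_N$ satisfies $\max H_N\geq N(\ME-\eta/2)$ and
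$$
\Bigl|\e_Y\max_{S_N}(H_N+\sqrt tY_i)-N\ME(t\theta_i)\Bigr|\leq\delta N,\qquad i=1,2 .
$$
Fix such an $H_N$. The set $\mathcal L(\eta)$ contains a maximizer of $H_N$, so restricting $H_N+\sqrt tY_1$ to $\mathcal L(\eta)$ lowers its supremum by at most $\sqrt tD$. When $D\leq CN$ nothing is lost, because a maximizer $\sigma$ of $H_N+\sqrt tY_1$ satisfies $H_N(\sigma)\geq\max H_N-\sqrt tD$ and so lies in $\mathcal L(\eta)$. Hence, for $N$ larger than a deterministic constant,
\begin{align*}
\e_Y\sup_{\mathcal L(\eta)}(H_N+\sqrt tY_1)&\geq N\bigl(\ME(t\theta_1)-\delta\bigr)-\sqrt t\,\e D1_{\{D>CN\}}\\
&>N\bigl(\ME(t\theta_2)+\delta\bigr)\geq\e_Y\sup_{\mathcal L(\eta)}(H_N+\sqrt tY_2).
\end{align*}

{\bf Step 3: Comparison.} Given $H_N$, the two processes in the last display are Gaussian, with the same index set and the same mean. By (G1), there must be $\sigma,\tau\in\mathcal L(\eta)$ with
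$$
0<\e_Y\bigl(Y_1(\sigma)-Y_1(\tau)\bigr)^2-\e_Y\bigl(Y_2(\sigma)-Y_2(\tau)\bigr)^2=2NP\bigl(R(\sigma,\tau)\bigr),
$$
where the equality is \eqref{P}. Then $f(R(\sigma,\tau))\geq w(R(\sigma,\tau))>0$, which is the assertion.
\end{proof}

\section{A bound for the maximum coupled energy}\label{sec4}

\subsection{Statement of the bound}

For $N\geq2$ and nonempty $A\subset[-1,1]$, let
$$
\MCE_N(A)=\frac1N\e\sup_{R(\sigma^1,\sigma^2)\in A}\bigl(H_N(\sigma^1)+H_N(\sigma^2)\bigr).
$$
Fix $u\in[-1,1]$. Let $\omega(r)=r\xi'(r)-\xi(r)$, and for $s\in[0,1]$ put
$$
v(s)=\mathrm{sign}(u)\min(s,|u|),\qquad A_\pm(s)=\xi'(s)\pm\xi'(v(s)),\qquad\Theta(s)=2\omega(s)+2\omega(v(s)).
$$
The functions $A_\pm$ and $\Theta$ are Lipschitz, nondecreasing and zero at the origin, and $\Theta$ is strictly increasing. The following is a form of the Guerra-Talagrand bound at zero temperature.

\begin{proposition}\label{prop2}
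Let $m$ be nonnegative, nondecreasing and integrable on $[0,1)$. Let $B_\pm$ be numbers such that $b_\pm(s):=B_\pm-\int_s^1m\,dA_\pm$ are positive on $[0,1]$. Then
\begin{equation}\label{bound}
\limsup_{N\to\infty}\MCE_N(\{u\})\leq\frac{h^2}{b_+(0)}+\frac12\sum_\pm\Bigl((1\pm u)B_\pm+\int_0^1\frac{dA_\pm}{b_\pm}\Bigr)-\frac12\int_0^1m\,d\Theta .
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop2}}

The right side of \eqref{bound} is continuous in $m\in L^1$, and positivity of $b_\pm$ is an open condition. We may therefore assume that $m=m_j$ on $[s_{j-1},s_j)$, where $0=s_0<\dots<s_k=1$ and $0<m_1\leq\dots\leq m_k$. Set
$$
\Theta_j=\Theta(s_j)-\Theta(s_{j-1}),\qquad n_j=\bigl\lceil\exp(Nm_j^2\Theta_j/2)\bigr\rceil .
$$
Take a rooted tree of depth $k$ in which each vertex at depth $j-1$ has $n_j$ children. On it, run a branching random walk $(x^+,x^-,y)\in\mathbb R^N\times\mathbb R^N\times\mathbb R$, independent of $H_N$, starting from
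$$
x^+=\sqrt2h(1,\dots,1),\qquad x^-=0,\qquad y=0 .
$$
All coordinates of all steps are independent centered Gaussians. In a step to depth $j$, each coordinate of $x^\pm$ has variance $A_\pm(s_j)-A_\pm(s_{j-1})$, and $y$ has variance $N\Theta_j$. Denote by $(x^+_\alpha,x^-_\alpha,y_\alpha)$ the position of the leaf $\alpha$.

\smallskip
{\bf Step 1: Comparison.} For $\sigma=(\sigma^1,\sigma^2)$ with $R(\sigma^1,\sigma^2)=u$, let $\sigma^\pm=(\sigma^1\pm\sigma^2)/\sqrt2$, so that $|\sigma^\pm|^2=N(1\pm u)$. The processes
$$
U(\sigma,\alpha)=H_N(\sigma^1)+H_N(\sigma^2)+y_\alpha,\qquad V(\sigma,\alpha)=x^+_\alpha\cdot\sigma^++x^-_\alpha\cdot\sigma^-
$$
have the same mean. Consider two indices $(\sigma,\alpha)$ and $(\tau,\beta)$, and let $j$ be the depth of the last common ancestor of $\alpha$ and $\beta$. Put $r_{ab}=R(\sigma^a,\tau^b)$, $q_{11}=q_{22}=s_j$ and $q_{12}=q_{21}=v(s_j)$. The covariances of $U$ and of $V$ at these indices are, respectively,
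$$
N\sum_{a,b=1}^2\bigl(\xi(r_{ab})+\omega(q_{ab})\bigr)\qquad\mbox{and}\qquad N\sum_{a,b=1}^2\xi'(q_{ab})r_{ab}.
$$
Since $\xi$ is convex on $[-1,1]$, we have $\xi(r)+\omega(q)\geq\xi'(q)r$, with equality at $r=q$. So the first covariance is at least the second. They agree when the two indices coincide, for then $r_{ab}=q_{ab}$. Thus (G1) gives
\begin{equation}\label{comp}
N\MCE_N(\{u\})+\e\max_\alpha y_\alpha=\e\max U\leq\e\max V .
\end{equation}

{\bf Step 2: A greedy path.} Go down the tree, always choosing the child with the largest increment of $y$. The expected maximum of $n$ independent standard Gaussians is asymptotic to $\sqrt{2\log n}$, so
\begin{equation}\label{greedy}
\e\max_\alpha y_\alpha\geq(1-o(1))\sum_{j=1}^k\sqrt{2N\Theta_j\log n_j}=N\int_0^1m\,d\Theta+o(N).
\end{equation}

{\bf Step 3: A union bound.} For $x=(x^+,x^-)$ define
$$
\Psi_j(x)=\sum_\pm\Bigl(\frac{|x^\pm|^2}{2b_\pm(s_j)}+\frac N2\int_{s_j}^1\frac{dA_\pm}{b_\pm}\Bigr).
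$$
If $z$ is a centered real Gaussian of variance $a$, and $c>0$, $b>ca$, $r\in\mathbb R$, then
$$
\frac1c\log\e\exp\frac{c(r+z)^2}{2b}=\frac{r^2}{2(b-ca)}+\frac1{2c}\log\frac b{b-ca}.
$$
Apply this to each coordinate with $c=m_j$, and note that $db_\pm=m_j\,dA_\pm$ on $[s_{j-1},s_j]$. For a step $z_j$ of $(x^+,x^-)$ to depth $j$, we obtain
\begin{equation}\label{step}
\e\exp\bigl(m_j\Psi_j(x+z_j)\bigr)=\exp\bigl(m_j\Psi_{j-1}(x)\bigr).
\end{equation}
Let $W_j(x)$ be the maximum of $\Psi_k(x_\alpha)$ over the leaves below a vertex of depth $j$ placed at $x$. We claim that
\begin{equation}\label{ind}
\frac1{m_j}\log\e e^{m_jW_j(x)}\leq\Psi_j(x)+\sum_{i>j}\frac{\log n_i}{m_i},\qquad0\leq j\leq k,
\end{equation}
where for $j=0$ the left side means $\e W_0(x)$. For $j=k$ this is an equality. By Jensen's inequality, and then by bounding the maximum over the $n_j$ children by a sum, the left side at $j-1$ is at most
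$$
\frac1{m_j}\log\e e^{m_jW_{j-1}(x)}\leq\frac1{m_j}\log\Bigl(n_j\,\e e^{m_jW_j(x+z_j)}\Bigr).
$$
So \eqref{ind} at $j$ and \eqref{step} imply \eqref{ind} at $j-1$, and the claim follows.

Finally, $x^\pm\cdot\sigma^\pm\leq|x^\pm|^2/(2B_\pm)+N(1\pm u)B_\pm/2$. Together with \eqref{ind} at the root, this gives
$$
\frac1N\e\max V\leq\frac{h^2}{b_+(0)}+\frac12\sum_\pm\Bigl((1\pm u)B_\pm+\int_0^1\frac{dA_\pm}{b_\pm}\Bigr)+\frac12\int_0^1m\,d\Theta+o(1).
$$
Combining this with \eqref{comp} and \eqref{greedy} proves \eqref{bound}.\qed

\section{Excluding overlaps below $s_P$}

Throughout this section $h\neq0$.

\subsection{Properties of the minimizer}

Define
$$
c(u)=\phi(0)^2\bigl(h^2+\xi'(u)\bigr)-u,\qquad b(s)=\frac1{\phi(0)}+\int_0^s\gamma_P\xi''dr .
$$

\begin{lemma}\label{lem2}
We have $s_P>0$ and $c>0$ on $[-s_P,s_P)$. Moreover,
\begin{equation}\label{value}
\frac{h^2}{b(0)}+\int_0^1\frac{\xi''}b\,ds=\ME=b(1)-\int_0^1s\xi''\gamma_P\,ds .
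\end{equation}
\end{lemma}

\begin{proof}
Let $G(s)=\int_s^1g\,dr$. Taking $\nu=\delta_1$ and $\nu=1_{[s,1)}dr$ in \eqref{opt} gives $g(1)\geq0$ and $G\geq0$. Since
$$
0=\int g\,d\nu_P=\int G\,d\rho_P+\Delta_Pg(1),
$$
we get $g(1)=0$ and $G=0$ on $\Gamma$. As $G'(0)=-h^2<0$ and $G\geq0$, we have $G(0)>0$, whence $s_P>0$. The points of $\Gamma\setminus\{1\}$ are then interior minima of $G$. Therefore $g=G=0$ on $\Gamma$.

On $[0,s_P]$ the function $\phi$ is constant and $c=\phi(0)^2g$. So $c(s_P)=0$. Also $c'(s_P)\leq0$, since otherwise $G$ would be negative just to the left of $s_P$. The even function $\xi''$ is either strictly increasing on $[0,1]$ or constant. In the first case, $c'<0$ on $(-s_P,s_P)$. In the second, $c$ is affine with $c(0)>0=c(s_P)$. Either way, $c>0$ on $[-s_P,s_P)$.

To prove \eqref{value}, observe that if $F$ is absolutely continuous and vanishes on $\Gamma$, then
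\begin{equation}\label{gap}
\int_{s_P}^s\gamma_P^{\pm1}F'\,dr=0,\qquad s\in\Gamma,
\end{equation}
whenever the integrand is integrable. Indeed, $F'=0$ almost everywhere on $\Gamma$. On each component of $[s_P,1]\setminus\Gamma$, the function $\gamma_P$ is a positive constant, and $F$ vanishes at both endpoints. We use \eqref{gap} three times.

First take $F=g$. Since $(b-1/\phi)'=\gamma_Pg'$ and $b=1/\phi$ on $[0,s_P]$, we find that $b=1/\phi$ on $\Gamma$.

We may now take $F=\log(b\phi)$, for which $F'/\gamma_P=\xi''/b-1/\phi$ is bounded on $(s_P,1)$. This and $c(s_P)=0$ give
$$
\int_{s_P}^1\frac{\xi''}b\,ds=\int_{s_P}^1\frac{ds}\phi,\qquad
\frac{h^2}{b(0)}+\int_0^{s_P}\frac{\xi''}b\,ds=\phi(0)\bigl(h^2+\xi'(s_P)\bigr)=\int_0^{s_P}\frac{ds}\phi .
$$
By \eqref{opt}, their sum is the first equality in \eqref{value}.

Last, take $F=sg+G$, for which $F'=s(\xi''-\phi^{-2})$. Then
$$
\int_0^1s\xi''\gamma_P\,ds=\int_0^1s\Bigl(\frac1\phi\Bigr)'ds=\frac1{\phi(1)}-\int_0^1\frac{ds}\phi=b(1)-\ME,
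$$
which is the second equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[\bf Proof of Theorem \ref{thm2}$(ii)$]
We first show that for each $u\in[-1,s_P)$,
\begin{equation}\label{strict}
\limsup_{N\to\infty}\MCE_N(\{u\})<2\ME .
\end{equation}
In Proposition \ref{prop2} take
$$
m=\tfrac12\gamma_P1_{[0,|u|)}+\gamma_P1_{[|u|,1)},\qquad B_\pm=b(1)\mp\lambda,\qquad|\lambda|<b(0),
$$
and call the right side of \eqref{bound} $\mathcal P(\lambda)$. Note that $m\,d\Theta=2s\xi''\gamma_P\,ds$ and $dA_++dA_-=2\xi''ds$.

\smallskip
{\bf Case 1: $-s_P\leq u<s_P$.} Here $\gamma_P=0$ on $[0,|u|)$, so $b_\pm=b\mp\lambda$. By \eqref{value}, $\mathcal P(0)=2\ME$. The difference $dA_+-dA_-$ is carried by $[0,|u|]$, where $b=1/\phi(0)$, and has total mass $2\xi'(u)$. Hence
$$
\mathcal P'(0)=\frac{h^2}{b(0)^2}-u+\frac12\int_0^1\frac{dA_+-dA_-}{b^2}=c(u)>0 ,
$$
and a small negative $\lambda$ gives \eqref{strict}.

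\smallskip
{\bf Case 2: $u<-s_P$.} Take $\lambda=0$. On $[0,|u|)$ we have $dA_+=0$ and $dA_-=2\xi''ds$. Thus $b_-=b$ and $b_+(s)=b(\max(s,|u|))$. By \eqref{value},
$$
\mathcal P(0)=2\ME-h^2\Bigl(\frac1{b(0)}-\frac1{b(|u|)}\Bigr).
$$
Since $\gamma_P>0$ on $(s_P,|u|)$, we have $b(|u|)>b(0)$, and \eqref{strict} follows.

\smallskip
It remains to pass from points to intervals. If $R(\sigma^1,\sigma^2)=u'$, we can make the overlap equal to $u$ by rotating $\sigma^2$ in a plane containing both vectors. This moves $\sigma^2$ by at most $\sqrt N|\arccos u-\arccos u'|$. By (G3) and \eqref{strict}, each $u\in[-1,s_P)$ therefore has a neighborhood $I_u$ in $[-1,1]$ and a number $\eta_u>0$ with $\MCE_N(I_u)\leq2\ME-3\eta_u$ for large $N$. By (G2), with overwhelming probability no two points of $\mathcal L(\eta_u)$ have overlap in $I_u$. Cover $[-1,s_P-\varepsilon]$ by finitely many $I_u$, and let $\eta$ be the least of the corresponding $\eta_u$.
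\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}$(i)$]
Since $s_P>0$, part $(ii)$ provides $\eta_0>0$ such that, with overwhelming probability, all overlaps in $\mathcal L(\eta_0)$ are positive. Apply Proposition \ref{prop1} with $\min(\eta,\eta_0)$ in place of $\eta$.
\end{proof}

\end{document}
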